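\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[a4paper, centering]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\Db{\overline{\mathbb{D}}}
\def\PP{\mathcal{P}}
\def\UU{\mathcal{U}}
\def\VV{\mathcal{V}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\RE}{Re}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title[Convex curves spanning infinitely many $H$-disks]%
{Convex plane curves spanning\\ infinitely many immersed disks\\ of constant mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every $H>0$, there are smooth strictly convex plane curves which span infinitely many pairwise non-congruent immersed disks of constant mean curvature $H$. These curves can be taken arbitrarily $C^\infty$-close to a circle, although a circle spans at most two such disks. The proof rests on a gluing result: when a double umbilic of a disk splits, spherical sheets can be inserted near it without creating branch points and without changing the boundary curve.
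\end{abstract}

\maketitle

\section{Introduction}

Counting the disks of prescribed constant mean curvature which span a given Jordan curve $\Gamma\subset\R^3$ is one of the oldest questions attached to the Plateau problem. By an \emph{$H$-disk spanning $\Gamma$} we mean an immersion of the closed unit disk $\Db$ into $\R^3$ which has constant mean curvature $H$ and maps $\partial\D$ diffeomorphically onto $\Gamma$. Two $H$-disks are identified if they differ by a reparametrization. It is essential here that branch points are excluded, since branched coverings of a sphere provide continua of solutions even when $\Gamma$ is a circle.

For $H=0$, a theorem of Rad\'o \cite{Ra} gives uniqueness whenever $\Gamma$ projects bijectively onto a convex plane curve. For small $H>0$, Rellich conjectured that every curve spans at least two solutions. This was proved by Brezis and Coron \cite{BC}, and by Struwe \cite{Str} and Steffen \cite{Ste}, in the class of possibly branched disks. Upper bounds are much harder to obtain. Even for the circle, where the stable case is due to Al\'ias, L\'opez and Palmer \cite{ALP}, the problem was settled only recently: Espinar \cite{Es} and Maximo and Nunes \cite{MN} proved that an $H$-disk spanning a circle is a spherical cap. Thus a circle spans at most two $H$-disks. The restriction on the topology is necessary, by the examples of Kapouleas \cite{Ka}.

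In view of Rad\'o's theorem, and of the theorem of Meeks and White \cite{MW} that two convex curves in parallel planes span at most two minimal annuli, one may expect that convexity alone is responsible for this bound. This leads to the following question:
\begin{equation}\label{Q}
\textit{Does a smooth convex plane curve span at most two $H$-disks?}
\end{equation}
We show that the answer is negative. In fact not even finiteness survives under arbitrarily small planar perturbations of the circle.

\begin{theorem}\label{t:main}
Let $H>0$, and let $\Gamma_0\subset\R^3$ be a circle of radius at most $1/H$. Every $C^\infty$-neighborhood of $\Gamma_0$ contains:
\begin{itemize}
\item[(i)] a smooth plane curve of positive curvature which spans infinitely many pairwise non-congruent $H$-disks;
\item[(ii)] for every integer $N$, a real analytic plane curve of positive curvature which spans at least $N$ distinct $H$-disks.
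\end{itemize}
\end{theorem}

The main ingredient is Proposition \ref{p:glue} below. We start from an $H$-disk whose Hopf differential has a double zero, and we describe it through the Weierstrass type representation of Dorfmeister, Pedit and Wu \cite{DPW}. We then add to its potential two nearby double poles, placed so that the surface extends across them as an immersion. To first order in the squared distance between the poles, their effect near the boundary is that of a reparametrization, so the boundary curve can still be prescribed. Near the poles, instead, the new surface runs over almost a whole sphere. Theorem \ref{t:main} follows by applying this construction to a graph with many pairs of very close umbilics.

Several of the ideas involved come from earlier work. Perturbations of branched solutions were used by B\"ohme \cite{Bo} to find non-planar curves spanning arbitrarily many minimal disks. Solutions of the $H$-system with many spherical bubbles were constructed by Chanillo and Malchiodi \cite{CM} for the Dirichlet problem, where conformality is not required. The poles of a potential across which the surface remains immersed were characterized by Dorfmeister and Haak \cite{DH}. We verify the case we need directly, by a Darboux transformation of the kind used for Schr\"odinger operators with trivial monodromy in \cite{DG}. What is new here is the collision of two such poles at a double umbilic, and its use with a prescribed boundary.

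Our disks have points on both sides of the plane of $\Gamma$ (see Remark \ref{r:sides}). We make no claim about the analogue of \eqref{Q} for embedded surfaces, or for surfaces contained in a half-space.

\medskip
Section \ref{secnot} collects what we need about the representation formula. The gluing result is proved in Section \ref{secglue}, and Theorem \ref{t:main} is deduced from it in Section \ref{secappl}.

\section{Notation and Preliminaries}\label{secnot}

By scaling we take $H=1$, the mean curvature being the average of the principal curvatures. We write $B_\delta(p)$ for the open disk in $\C$ with center $p$ and radius $\delta$, and a prime for the complex derivative. We fix $\alpha\in(0,1)$, and denote by $A^k$ the Banach space of functions in $C^{k,\alpha}(\Db)$ which are holomorphic in $\D$.

Let $\Lambda$ be the Banach Lie group of loops $\{|\lambda|=1\}\to SL_2(\C)$ with absolutely summable Fourier coefficients. Let $\Lambda_+$ be the subgroup of loops which extend holomorphically to $|\lambda|<1$ and are upper triangular at $\lambda=0$. We identify $\R^3$ with $\mathfrak{su}(2)$, normed by $|Y|^2=\det Y$. We use the following two results of \cite{DPW}, in the untwisted form which can be found in \cite{Tr}.

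\smallskip
(I) Every $\Phi\in\Lambda$ factors uniquely as $\Phi=FB$, where $F$ takes values in $SU(2)$, $B\in\Lambda_+$, and the diagonal of $B(0)$ is $(\rho,1/\rho)$ with $\rho>0$. The factors depend real analytically on $\Phi$. We set
\[
\Sym(\Phi):=-2i\,(\partial_\lambda F)F^{-1}\big|_{\lambda=1}\in\R^3 .
\]

(II) Let $z\mapsto\Phi(z)\in\Lambda$ be holomorphic, with
\[
\Phi^{-1}\Phi'=\mat{a}{\lambda^{-1}f}{g}{-a},
\]
where $a,f,g$ contain no negative powers of $\lambda$, and $f_0:=f|_{\lambda=0}$ has no zeros. Then $x=\Sym(\Phi)$ is a conformal immersion of mean curvature $1$, and
\begin{equation}\label{f:dx}
dx=2i\rho^2\,F\mat{0}{f_0\,dz}{\overline{f_0}\,d\bar z}{0}F^{-1}\Big|_{\lambda=1}.
\end{equation}
Up to a fixed sign, its mean curvature vector is $F\,{\rm diag}(i,-i)F^{-1}|_{\lambda=1}$. Up to a fixed nonzero factor, its Hopf differential is $(fg)|_{\lambda=0}\,dz^2$.

\smallskip
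Multiplying $\Phi$ on the right by an element of $\Lambda_+$ changes $F$ only by a right diagonal factor independent of $\lambda$. Hence
\begin{equation}\label{f:gauge}
\Sym(\Phi G)=\Sym(\Phi)\qquad\forall\,G\in\Lambda_+ .
\end{equation}
Round spheres arise as follows.

\begin{lemma}\label{l:sphere}
For $M\in\Lambda$ and $[a:b]\in\C P^1$, choose $\tilde a,\tilde b\in\C$ with $\tilde ab-a\tilde b=1$, and set
\[
\sigma_M([a:b]):=\Sym\left(M\mat{\tilde a}{\lambda^{-1}a}{\lambda\tilde b}{b}\right).
\]
This point is independent of the choices, and depends continuously on $(M,[a:b])$. The image of $\sigma_M$ is a whole unit sphere. If $M=\Phi(p)G$, with $\Phi$ as in {\rm (II)} and $G\in\Lambda_+$, this sphere is tangent to $\Sym(\Phi)$ at $p$ and has the same mean curvature vector there.
\end{lemma}

\begin{proof}
Two choices differ by a right factor in $\Lambda_+$, so the first claim follows from \eqref{f:gauge}. In the two affine charts of $\C P^1$ we can use the matrices
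\[
\mat{1}{\lambda^{-1}z}{0}{1},\qquad \mat{0}{\lambda^{-1}}{-\lambda}{z}.
\]
In both cases (II) applies with $f=\pm1$ and $g=0$. Thus $\sigma_M$ is a totally umbilic immersion of $\C P^1$ with mean curvature $1$. The last claim follows by evaluating at $[0:1]$.
\end{proof}

We shall work with potentials of the form
\begin{equation}\label{f:xi}
\xi(f,Q,u):=\mat{0}{\lambda^{-1}f}{(Q+\lambda u)/f}{0},
\end{equation}
where $f,Q,u$ depend only on $z$. Let $\PP$ be the Banach manifold of all $\pi=(f,Q,C,b)$, where $f\in A^1$ has no zeros in $\Db$, $Q\in A^0$, $C\in\Lambda$ and $b\in\R^3$. We set
\[
X(\pi):=\Sym(\Phi)+b,\qquad\text{where}\quad \Phi'=\Phi\,\xi(f,Q,0),\quad \Phi(-1)=C .
\]
The Hopf differential of $X(\pi)$ is a fixed multiple of $Q\,dz^2$.

\begin{lemma}\label{l:smooth}
The map $X\colon\PP\to C^{2,\alpha}(\Db,\R^3)$ is smooth.
\end{lemma}

\begin{proof}
The solution $\Phi$ of the linear equation belongs to $C^{1,\alpha}(\Db,\Lambda)$ and depends smoothly on $\pi$. Each derivative of the factorization in (I) is bounded near the compact set $\Phi(\Db)$. Hence $F$, $\rho$ and $X(\pi)$ depend smoothly on $\pi$ in $C^{1,\alpha}$. By \eqref{f:dx}, so does the differential of $X(\pi)$.
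\end{proof}

For a smooth plane Jordan curve $\Gamma\subset\R^3$, we define a map $\Xi_\Gamma$ from a neighborhood of $\Gamma$ to $\R^2$. Its first component is the signed distance from the plane of $\Gamma$. Its second component is the signed distance from $\Gamma$ of the orthogonal projection onto that plane. Thus $\Gamma=\Xi_\Gamma^{-1}(0)$, and $\Xi_\Gamma$ depends continuously on $\Gamma$ in the $C^\infty$ topology.

\begin{definition}
We say that $\pi=(f,Q,C,b)\in\PP$ is \textsl{regular} if $f,Q\in C^\infty(\Db)$, the disk $X(\pi)$ spans a smooth plane curve $\Gamma$, and the map
\[
\PP\ni\tilde\pi\longmapsto \Xi_\Gamma\circ X(\tilde\pi)|_{\partial\D}\in C^{2,\alpha}(\partial\D,\R^2),
\]
defined near $\pi$, has surjective differential at $\pi$.
\end{definition}

For $R\in(0,1)$ we set
\begin{equation}\label{f:cap}
\Phi_0(z):=\mat{1}{\lambda^{-1}Rz}{0}{1},\qquad \pi_0:=(R,0,\Phi_0(-1),0),\qquad x_0:=\Sym(\Phi_0).
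\end{equation}
Here $\rho^2=(1+R^2|z|^2)^{-1}$, and $x_0$ is an inverse stereographic projection onto a unit sphere. The disk $X(\pi_0)=x_0|_{\Db}$ is a cap smaller than a hemisphere, bounded by a circle of radius $2R/(1+R^2)$.

\begin{lemma}\label{l:reg}
The point $\pi_0$ is regular.
\end{lemma}

\begin{proof}
We must show that the normal and conormal components of the variation $dX(\dot\pi)$ can be prescribed arbitrarily in $C^{2,\alpha}(\partial\D)$.

For $v\in A^2$, the family $\Phi_0(z+tv(z))$ defines a curve in $\PP$, whose variation field is the tangential field $dx_0(v)$. Its conormal component is a fixed multiple of $\RE(v/z)$. Taking $v=zh$ with $h\in A^2$, we obtain every function in $C^{2,\alpha}(\partial\D)$. It thus remains to prescribe the normal component.

Since the cap is smaller than a hemisphere, the equation $\Delta\phi+2\phi=0$, in the spherical metric, has a solution $\phi\in C^{2,\alpha}(\Db)$ with any given boundary values in $C^{2,\alpha}$. The $(2,0)$-part of the Hessian of $\phi$ is holomorphic, and its coefficient lies in $A^0$.

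On the other hand, for $\dot Q\in A^0$, let $\phi_{\dot Q}$ be the normal component of $dX(0,\dot Q,0,0)$. It solves the same equation, because the mean curvature is preserved. At a totally umbilic surface, the first variation of the trace-free second fundamental form is, up to sign, the trace-free Hessian of the normal component. Hence the $(2,0)$-part of the Hessian of $\phi_{\dot Q}$ is a fixed nonzero multiple of $\dot Q\,dz^2$.

We can therefore choose $\dot Q$ so that the Hessian of $\psi:=\phi-\phi_{\dot Q}$ equals $-\psi$ times the metric. Then $\psi$ is a first spherical harmonic, that is, the normal component of a translation $\dot b$. The variation $(0,\dot Q,0,\dot b)$ has normal component $\phi$.
\end{proof}

\section{The gluing result}\label{secglue}

\begin{proposition}\label{p:glue}
Let $\pi_*=(f_*,Q_*,C_*,b_*)$ be regular, and let $\Gamma$ be the curve spanned by $x_*:=X(\pi_*)$. Assume that $Q_*$ has a zero of order exactly two at $p\in\D$. Let $S$ be the unit sphere tangent to $x_*$ at $p$ with the same mean curvature vector.

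Then, for every $\delta\in(0,1-|p|)$, there is a $C^\infty$-neighborhood $\UU$ of $\Gamma$ among plane curves with the following property. Every $\tilde\Gamma\in\UU$ is spanned by a conformally parametrized $1$-disk $\tilde x$, with
\[
\|\tilde x-x_*\|_{C^2(\Db\setminus B_\delta(p))}<\delta,
\]
which satisfies one of the following conditions:
\begin{itemize}
\item[(a)] $\|\tilde x-x_*\|_{C^2(\Db)}<\delta$, and the Hopf differential of $\tilde x$ has a double zero in $B_\delta(p)$;
\item[(b)] every point of $S$ lies at distance less than $\delta$ from $\tilde x(B_\delta(p))$.
\end{itemize}
\end{proposition}

\begin{proof}
Throughout, $\pi=(f,Q,C,b)$ is close to $\pi_*$. We consider the solution $\tilde\Phi$ of
\[
\tilde\Phi'=\tilde\Phi\,\xi(f,Q,u),\qquad\tilde\Phi(-1)=C,
\]
where
\begin{equation}\label{f:u}
u:=\frac{8\tau}{(w^2-\tau)^2}+\frac{\tau(\gamma+\beta w)}{w^2-\tau},\qquad w:=z-q .
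\end{equation}
The complex numbers $\tau,q,\beta,\gamma$ will be chosen as functions of $\pi$, with $(\tau,q)$ close to $(0,p)$. Set
\[
k:=\frac{f'}{f},\qquad U:=\frac{k^2}{4}-\frac{k'}{2},\qquad
\Theta:=\tilde\Phi\mat{f^{1/2}}{0}{-\frac12\lambda kf^{-1/2}}{f^{-1/2}} .
\]
By \eqref{f:gauge} we have $\Sym(\Theta)=\Sym(\tilde\Phi)$, and a direct computation gives
\begin{equation}\label{f:theta}
\Theta'=\Theta\mat{0}{\lambda^{-1}}{Q+\lambda V}{0},\qquad V:=U+u .
\end{equation}
The proof now proceeds in four steps.

\smallskip
\textsl{Step 1: position of the poles.}

Let $\tau=d^2\ne0$. In terms of $t:=z-(q+d)$, we have
\[
V=\frac{2}{t^2}+\frac{V_{-1}}{t}+V_0+V_1t+O(t^2).
\]
Setting $m:=d(\gamma+\beta d)/2$ and $n:=-d(\gamma-\beta d)/2$, the coefficients are
\[
V_{-1}=-\frac2d+m,\qquad V_0=\frac{3}{2d^2}+\frac{n}{2d}+U(q+d),\qquad
V_1=-\frac1{d^3}-\frac{n}{4d^2}+U'(q+d).
\]
We impose the two conditions
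\begin{equation}\label{f:cond}
V_1-V_{-1}V_0+\tfrac14V_{-1}^3=0,\qquad Q'(q+d)=V_{-1}\,Q(q+d),
\end{equation}
together with their counterparts at $q-d$, which are obtained by replacing $d$ with $-d$. After multiplication by $d$, conditions \eqref{f:cond} read $E_1(d)=E_2(d)=0$, where
\[
\begin{split}
E_1(d)&:=\tfrac38(\gamma+3\beta d)+(2-dm)\,U(q+d)+d\,U'(q+d)-\tfrac12m(n+3m)+\tfrac14dm^3,\\
E_2(d)&:=(2-dm)\,Q(q+d)+d\,Q'(q+d).
\end{split}
\]
These expressions are holomorphic across $d=0$. Their even parts in $d$, and their odd parts divided by $d$, are therefore holomorphic functions of $(\tau,q,\beta,\gamma,f,Q)$. Equating them to zero, we obtain the system
\begin{equation}\label{f:sys}
\begin{cases}
2Q(q)+\tau\big(2Q''(q)-\frac12\gamma\,Q(q)\big)+O(\tau^2)=0,\\
3Q'(q)+O(\tau)=0,\\
\frac98\beta+3U'(q)+O(\tau)=0,\\
\frac38\gamma+2U(q)+O(\tau)=0 .
\end{cases}
\end{equation}
For $\pi=\pi_*$ it is solved by
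\[
\tau=0,\qquad q=p,\qquad \beta=-\tfrac83U_*'(p),\qquad\gamma=-\tfrac{16}3U_*(p).
\]
At this solution the Jacobian matrix with respect to $(\tau,q,\beta,\gamma)$ is triangular, with diagonal entries $2Q_*''(p)$, $3Q_*''(p)$, $9/8$, $3/8$. By the implicit function theorem, \eqref{f:sys} determines $\tau,q,\beta,\gamma$ as smooth functions of $\pi$ near $\pi_*$. From now on $u$ is defined by this choice.

Differentiating \eqref{f:sys} and \eqref{f:u} at $\pi_*$ in a direction $\dot\pi=(\dot f,\dot Q,\dot C,\dot b)$, we find
\begin{equation}\label{f:udot}
\dot\tau=-\frac{\dot Q(p)}{Q_*''(p)},\qquad
\dot u=\frac{8\dot\tau}{3}\left[\frac{3}{(z-p)^4}-\frac{2U_*(p)}{(z-p)^2}-\frac{U_*'(p)}{z-p}\right].
\end{equation}

\smallskip
\textsl{Step 2: the surface is immersed.}

We claim that $\tilde X(\pi):=\Sym(\tilde\Phi)+b$ is single valued and extends to a conformal immersion of $\Db$ with mean curvature $1$. If $\tau=0$, then $u=0$ and $\tilde X(\pi)=X(\pi)$. So we assume $\tau=d^2\neq0$, and by symmetry it is enough to consider the pole $z_1:=q+d$.

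First, $Q(z_1)\ne0$. Indeed, $Q$ has exactly two zeros near $p$, counted with multiplicity. If $Q(z_1)=0$, then \eqref{f:cond} gives $Q=(z-z_1)^2Q_1$, with $Q_1'/Q_1$ uniformly bounded near $p$. At the point $q-d$ we would then have $Q'/Q=-1/d+O(1)$, whereas the condition imposed at that point is $Q'/Q=2/d+n$. This is impossible for small $d$.

Next we look for a solution of $\chi''=V\chi$ of the form $\chi=t^{-1}(1+c_1t+c_2t^2+\cdots)$. The recursion is
\[
j(j-3)\,c_j=V_{-1}c_{j-1}+V_0c_{j-2}+V_1c_{j-3}+\cdots,\qquad c_0=1 .
\]
It gives $c_1=-V_{-1}/2$ and $c_2=V_{-1}^2/4-V_0/2$. The compatibility condition at $j=3$ is the first equation in \eqref{f:cond}. By the Frobenius method, such a solution exists near $z_1$. The function $s:=\chi'/\chi$ satisfies
\[
s'+s^2=V,\qquad s=-\frac1t-\frac{V_{-1}}{2}+O(t).
\]
In a punctured neighborhood of $z_1$ we set
\[
\hat\Theta:=\Theta\mat{1}{0}{-\lambda s}{1}\mat{1}{-s/Q}{0}{1}.
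\]
Both new factors are single valued and belong to $\Lambda_+$. From \eqref{f:theta} we get
\[
\hat\Theta'=\hat\Theta\mat{0}{\lambda^{-1}+e}{Q}{0},\qquad
e:=\frac1Q\Big(s^2-s'+s\,\frac{Q'}{Q}\Big).
\]
The expression in parentheses equals $\big(V_{-1}-Q'(z_1)/Q(z_1)\big)/t+O(1)$. By the second equation in \eqref{f:cond}, $e$ is holomorphic at $z_1$.

Hence $\hat\Theta$ extends holomorphically across $z_1$, and $\tilde\Phi$ has no monodromy around $z_1$. By (II), applied with $f=1+\lambda e$, the map $\Sym(\hat\Theta)=\Sym(\tilde\Phi)$ is a conformal immersion of mean curvature $1$ in a full neighborhood of $z_1$. This proves the claim.

The proof of Lemma \ref{l:smooth} also shows that $\pi\mapsto\tilde X(\pi)$ is smooth near $\pi_*$ as a map into $C^{2,\alpha}(\Db\setminus B_\delta(p),\R^3)$. Clearly $\tilde X(\pi_*)=x_*$.

\smallskip
\textsl{Step 3: the boundary condition.}

For plane curves $\tilde\Gamma$ close to $\Gamma$, set $\mathcal B_{\tilde\Gamma}(\pi):=\Xi_{\tilde\Gamma}\circ\tilde X(\pi)|_{\partial\D}$. We claim that the differential of $\mathcal B_\Gamma$ at $\pi_*$ is surjective. In the proof of this claim all quantities are evaluated at $\pi_*$, and we omit the asterisks.

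Fix a direction $\dot\pi$, and let $\dot\tau$ and $\dot u$ be given by \eqref{f:udot}. Choose $h$ holomorphic near $\Db$ so that the meromorphic vector field
\[
v(z):=\frac{8\dot\tau}{3(z-p)}+z\,h(z)
\]
is tangent to $\partial\D$, that is, $\RE(v/z)=0$ there. For $a_0:=(v'+kv)/2$ we have
\[
-a_0''+ka_0'=-\tfrac12v'''+2Uv'+U'v .
\]
The principal part of the right-hand side at $p$ is exactly $\dot u$. By two integrations we can thus find $a_1$, holomorphic in $\D$ and smooth on $\Db$, such that $a:=a_0+a_1$ solves $-a''+ka'=\dot u$. Set
\[
G:=\mat{a}{0}{-\lambda a'/f}{-a},\qquad \dot\Phi:=v\,\Phi'+\Phi\,G .
\]
With $\xi=\xi(f,Q,0)$, the variation of $\Phi^{-1}\Phi'$ produced by $\dot\Phi$ is
\[
(v\xi)'+G'+[\xi,G]=\mat{0}{-2\lambda^{-1}a_1f}{(vQ/f)'+2aQ/f+\lambda\dot u/f}{0}.
\]
This is the variation of \eqref{f:xi} when $(f,Q,u)$ moves in the direction $(f^\sharp,Q^\sharp,\dot u)$, where
\[
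f^\sharp:=-2a_1f,\qquad Q^\sharp:=vQ'+2v'Q .
\]
Since $Q$ has a double zero at $p$, the function $Q^\sharp$ is holomorphic at $p$. Moreover the values of its two summands at $p$ cancel, so that
\begin{equation}\label{f:key}
Q^\sharp(p)=0 .
\end{equation}

Thus $\pi^\sharp:=(f^\sharp,Q^\sharp,\dot\Phi(-1),0)$ is a tangent vector to $\PP$. By \eqref{f:udot} and \eqref{f:key}, the directions $\dot\pi$ and $\dot\pi+\pi^\sharp$ produce the same $\dot u$. By linearity, the variation of $\tilde\Phi$ in the direction $\dot\pi+\pi^\sharp$ is the sum of $\dot\Phi$ and of the variation of $\Phi$ in the direction $\dot\pi$. The term $\Phi G$ does not contribute to the variation of $\Sym$, by \eqref{f:gauge}. Therefore
\[
d\tilde X(\dot\pi+\pi^\sharp)=dX(\dot\pi)+dx_*(v)\qquad\text{on }\partial\D .
\]
The last term is tangent to $\Gamma$, so it is annihilated by $d\Xi_\Gamma$. As $\pi_*$ is regular, the claim follows.

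When $\tilde\Gamma\to\Gamma$ in $C^\infty$, the maps $\mathcal B_{\tilde\Gamma}$ converge to $\mathcal B_\Gamma$ in $C^1$ near $\pi_*$, and $\mathcal B_\Gamma(\pi_*)=0$. We now apply, in a chart of $\PP$, the theorem of Graves \cite{Gr}. It states that, if $L$ is a surjective bounded operator between Banach spaces, there is $c>0$ such that every map which differs from $L$ by a $c$-Lipschitz map on a ball of radius $r$ covers the ball of radius $cr$ about the image of the center.

We obtain points $\pi(\tilde\Gamma)$ with
\[
\mathcal B_{\tilde\Gamma}(\pi(\tilde\Gamma))=0,\qquad \pi(\tilde\Gamma)\to\pi_*\quad\text{as }\tilde\Gamma\to\Gamma .
\]
The immersion $\tilde x:=\tilde X(\pi(\tilde\Gamma))$ maps $\partial\D$ into $\tilde\Gamma$, and tends to $x_*$ in $C^2(\Db\setminus B_\delta(p))$. In particular it spans $\tilde\Gamma$, provided $\tilde\Gamma$ is close enough to $\Gamma$.

\smallskip
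\textsl{Step 4: the alternative.}

If $\tau=0$, then $\tilde X(\pi)=X(\pi)$, and \eqref{f:sys} gives $Q(q)=Q'(q)=0$. Hence (a) holds for $\pi$ close to $\pi_*$. It remains to prove that (b) holds when $\pi$ is close to $\pi_*$ and $\tau=d^2\ne0$.

The equation $\eta''=8\tau(w^2-\tau)^{-2}\eta$ has the solutions
\[
\eta_0:=\frac{3w^2+\tau}{3(w^2-\tau)},\qquad \eta_1:=\frac{w(w^2+3\tau)}{w^2-\tau},
\qquad\text{with}\quad\eta_0\eta_1'-\eta_0'\eta_1=1 .
\]
We define $M(z)\in\Lambda$ by
\[
\Theta=M\mat{\eta_1'}{\lambda^{-1}\eta_1}{\lambda\eta_0'}{\eta_0}.
\]
In the notation of Lemma \ref{l:sphere}, we then have
\begin{equation}\label{f:bubble}
\tilde X(\pi)(z)=\sigma_{M(z)}\big([\eta_1(z):\eta_0(z)]\big)+b ,
\end{equation}
while \eqref{f:theta} becomes
\begin{equation}\label{f:M}
M'=\Big(Q+\lambda U+\frac{\lambda\tau(\gamma+\beta w)}{w^2-\tau}\Big)\,
M\mat{\lambda^{-1}\eta_0\eta_1}{-\lambda^{-2}\eta_1^2}{\eta_0^2}{-\lambda^{-1}\eta_0\eta_1}.
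\end{equation}

Fix $r\in(0,\delta/2)$ and, for $|d|<r/4$, let
\[
K:=\big\{z\ :\ |w|\le r,\ |w-d|\ge|d|/2,\ |w+d|\ge|d|/2\big\}.
\]
For $\pi$ close to $\pi_*$ we have $K\subset B_\delta(p)$. On $K$, the quantity $|w^2-\tau|$ is bounded below by a fixed positive multiple of $|w|^2+|\tau|$. Hence the coefficients of \eqref{f:M} are bounded on $K$, independently of $r$ and $\pi$. Furthermore, every point of $K$ can be joined to $q+r$ by a path in $K$ of length at most $10r$.

Let $\Theta_*$ be the function $\Theta$ corresponding to $\pi_*$. As $\pi\to\pi_*$,
\[
M(q+r)\to\Theta_*(p+r)\mat{1}{-\lambda^{-1}r}{0}{1}=\Theta_*(p)+O(r).
\]
Gronwall's inequality now gives
\begin{equation}\label{f:Mest}
\sup_K\|M-\Theta_*(p)\|\le O(r)+o(1)\qquad\text{as }\pi\to\pi_* .
\end{equation}

Finally, $\eta_1/\eta_0=d\,g(w/d)$, where $g(\zeta):=3\zeta(\zeta^2+3)/(3\zeta^2+1)$. The function $g$ maps $B_{1/4}(i/\sqrt3)$ onto a neighborhood of $\infty$, and the corresponding points $z$ belong to $K$. So on $K$ the map $[\eta_1:\eta_0]$ takes every value in $\C P^1$ outside a disk of radius $O(|d|)$ about $[0:1]$. By Lemma \ref{l:sphere}, the image of $\sigma_{\Theta_*(p)}+b_*$ is $S$. Condition (b) follows from \eqref{f:bubble} and \eqref{f:Mest}, choosing first $r$ small and then $\pi$ close to $\pi_*$.
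\end{proof}

\begin{remark}
The disks given by Proposition \ref{p:glue} are obtained in $C^{2,\alpha}(\Db)$. They are immersed and $\tilde\Gamma$ is smooth, so they are smooth up to the boundary by the Schauder estimates for the mean curvature equation.
\end{remark}

\section{Application to convex plane curves}\label{secappl}

In this section we answer question \eqref{Q}. After a scaling, and an arbitrarily small reduction of the radius of $\Gamma_0$, we may assume that $H=1$ and $\Gamma_0=x_0(\partial\D)$, with $x_0$ as in \eqref{f:cap}.

We first construct disks with planar boundary and prescribed umbilics. Let $W$ be the closure of $B_2(-1)$. It contains $\Db$, and its boundary touches $\partial\D$ only at $z=1$. Let $A^\infty(W)$ be the Fr\'echet space of functions in $C^\infty(W)$ which are holomorphic in the interior.

\begin{lemma}\label{l:cut}
For every $Q$ in a neighborhood $\VV$ of $0$ in $A^\infty(W)$, there is a conformal map $\varphi_Q$ from $\D$ onto a smooth domain $D_Q$, with $[0,1)\subset D_Q\subset W$, and there is a regular point $\pi_Q\in\PP$, such that:
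\begin{itemize}
\item[(i)] the disk $y_Q:=X(\pi_Q)$ spans a plane curve $\Gamma_Q$ of positive curvature, which is real analytic if $Q$ is a polynomial;
\item[(ii)] the Hopf differential of $y_Q$ is a fixed nonzero multiple of $\varphi_Q^*(Q\,dz^2)$;
\item[(iii)] $y_Q$ and $\Gamma_Q$ depend continuously on $Q$ in the $C^\infty$ topology, and for $Q=0$ they reduce to $x_0|_{\Db}$ and $\Gamma_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Phi_Q$ solve $\Phi_Q'=\Phi_Q\,\xi(R,Q,0)$ on $W$, with $\Phi_Q(-1)=\Phi_0(-1)$. The immersion $x_Q:=\Sym(\Phi_Q)$ belongs to $C^\infty(W)$ and depends continuously on $Q$. Let $\Pi_Q$ be the plane through $x_Q(1)$ which contains the tangent line to $x_Q(\partial W)$ at that point and is parallel to $x_0(1)-x_0(-1)$. Let $h_Q$ be the signed distance of $x_Q$ from $\Pi_Q$, with $h_Q(0)>0$.

The function $h_0$ is a positive multiple of $(1-|z|^2)/(1+R^2|z|^2)$. Its restriction to $\partial W$ has a nondegenerate maximum equal to $0$ at $z=1$, and is negative elsewhere. By construction, $h_Q|_{\partial W}$ vanishes at $z=1$ together with its first derivative. Hence $h_Q\le0$ on $\partial W$ for small $Q$.

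Extend $h_Q-h_0$ to $\C$ by a continuous linear extension operator. For small $Q$, the set where $h_Q>0$ in a fixed neighborhood of $W$ is a smooth domain $D_Q$, which is $C^\infty$-close to $\D$. It is connected and does not meet $\partial W$, so $D_Q\subset W$. It contains $[0,1)$, because $h_Q(1)=0$ and $h_Q$ is strictly decreasing along the real axis near $1$.

Let $\varphi=\varphi_Q\colon\D\to D_Q$ be the Riemann map with $\varphi(0)=0$ and $\varphi'(0)>0$. By the Schauder estimates for the Green function, it is a diffeomorphism between the closures and depends continuously on $Q$ in $C^\infty(\Db)$. We set
\[
\pi_Q:=\big(R\varphi',\ (Q\circ\varphi)(\varphi')^2,\ \Phi_Q(\varphi(-1)),\ 0\big).
\]
Then $y_Q=x_Q\circ\varphi$, and its boundary lies in $\Pi_Q$. If $Q$ is a polynomial, $x_Q$ is real analytic on $\C$, and $\Gamma_Q$ is a transverse plane section of it. This gives (i)--(iii). Since surjectivity is an open condition on bounded operators, Lemmas \ref{l:smooth} and \ref{l:reg} show that $\pi_Q$ is regular for small $Q$.
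\end{proof}

The cap $x_0(\Db)$ is a graph of bounded slope over the plane of $\Gamma_0$. Any $1$-disk which is $C^1$-close to it and spans $\Gamma_Q$ is therefore a graph over the domain enclosed by $\Gamma_Q$, and solves the same Dirichlet problem as $y_Q$. By the maximum principle, the two graphs coincide. Hence, after shrinking $\VV$, there is $\delta_0\in(0,1/4)$ such that, for all $Q,\tilde Q\in\VV$,
\begin{equation}\label{f:uniq}
\text{every $1$-disk $\tilde x$ spanning $\Gamma_{\tilde Q}$ with $\|\tilde x-y_Q\|_{C^2(\Db)}<\delta_0$ is a reparametrization of $y_{\tilde Q}$.}
\end{equation}
We also take $\VV$ closed, and so small that all the curves $\Gamma_Q$ lie in the prescribed neighborhood of $\Gamma_0$.

\bigskip
{\it Proof of Theorem \ref{t:main}}.
Statement (i) is proved in the first three steps, and statement (ii) in the last one.

\smallskip
\textsl{Step 1: construction of the curve.}

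Using principal branches, we set
\[
Q_0(z):=\varepsilon\,\exp\big(-(1-z)^{-1/2}\big)\,\sin^2\big(\log(1-z)\big).
\]
On $W\setminus\{1\}$ we have $\RE(1-z)>0$. So the last factor is bounded and its derivatives grow at most like powers of $1/|1-z|$, while the exponential factor is flat at $z=1$. Thus $Q_0\in A^\infty(W)$, and we fix $\varepsilon>0$ so that $Q_0$ lies in the interior of $\VV_0:=\VV$. The zeros of $Q_0$ in the interior of $W$ are the points
\[
p_j:=1-e^{-\pi j}\in[0,1),\qquad j=0,1,2,\dots,
\]
and each of them has order two.

We split these zeros one at a time. Assume that $Q_j$ lies in the interior of a closed set $\VV_j\subset\VV$ and has a zero of order two at $p_l$ for every $l\ge j$. Let $\hat p_j:=\varphi_{Q_j}^{-1}(p_j)$, and fix
\[
0<\delta_j<\min\{2^{-j}\delta_0,\ 1-|\hat p_j|\}\qquad\text{for } j\geq 1 .
\]
For $j=0$ we have $\hat p_0=0$, and we use $\delta_0$ itself. Proposition \ref{p:glue}, applied to $\pi_{Q_j}$, $\hat p_j$ and $\delta_j$, provides a neighborhood $\UU_j$ of $\Gamma_{Q_j}$.

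Choose a closed neighborhood $\VV_{j+1}\subset\VV_j$ of $Q_j$, of diameter less than $2^{-j}$ in a complete metric of $A^\infty(W)$, such that $\Gamma_Q\in\UU_j$ for every $Q\in\VV_{j+1}$. Then set
\[
Q_{j+1}(z):=Q_j(z)\Big(1-\frac{t_j^2}{(z-p_j)^2}\Big),
\]
where $t_j\in(0,\frac14e^{-\pi j})$ is so small that $Q_{j+1}$ lies in the interior of $\VV_{j+1}$.

The sequence $Q_j$ converges in $A^\infty(W)$ to a function $Q_\infty$, which belongs to every $\VV_j$. Since $\sum_jt_j^2<\infty$, the zeros of $Q_\infty$ in the interior of $W$ are exactly the points $p_j\pm t_j$. These are pairwise distinct, so \emph{all the zeros are simple}. We set $\Gamma:=\Gamma_{Q_\infty}$.

\smallskip
\textsl{Step 2: construction of the disks.}

For every $j$ we have $\Gamma\in\UU_j$. Let $\tilde x_j$ be the disk spanning $\Gamma$ given by Proposition \ref{p:glue}. If it satisfied (a), then by \eqref{f:uniq} it would be a reparametrization of $y_{Q_\infty}$. This is impossible, because the Hopf differential of $y_{Q_\infty}$ has no double zero in $\D$. Hence (b) holds, and in particular
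\begin{equation}\label{f:diam}
{\rm diam}\ \tilde x_j\big(B_{\delta_j}(\hat p_j)\big)\ge1\qquad\forall\,j .
\end{equation}
Moreover $\delta_j\to0$, and $\tilde x_j\to y_{Q_\infty}$ uniformly on $\partial\D$.

\smallskip
\textsl{Step 3: there are infinitely many congruence classes.}

Assume the contrary. Along a subsequence we can then write $\tilde x_j=T_j\circ x\circ\mu_j$. Here $x$ is one fixed disk of the sequence, $T_j$ is an isometry of $\R^3$ preserving $\Gamma$, and $\mu_j$ is a conformal or anticonformal diffeomorphism of $\Db$. The isometries preserving $\Gamma$ form a compact group, so we may assume that $T_j$ converges. It follows that
\[
\mu_j|_{\partial\D}=(x|_{\partial\D})^{-1}\circ T_j^{-1}\circ\tilde x_j|_{\partial\D}
\]
converges uniformly. Since the maps $\mu_j$ are harmonic, they converge uniformly on $\Db$. Then the subsequence $\tilde x_j$ is equicontinuous on $\Db$, which contradicts \eqref{f:diam}. This proves (i).

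\smallskip
\textsl{Step 4: the analytic case.}

Now let $p_1,\dots,p_N$ be distinct points of $(0,1)$, and set
\[
P_t(z):=\varepsilon\prod_{j=1}^N\big((z-p_j)^2-t^2\big),\qquad \hat p_j:=\varphi_{P_0}^{-1}(p_j),
\]
with $\varepsilon>0$ so small that $P_0$ lies in the interior of $\VV$. Given a small $\delta>0$, we apply Proposition \ref{p:glue} to $\pi_{P_0}$ at each point $\hat p_j$. For small $t>0$ we obtain $N$ disks $\tilde x_1,\dots,\tilde x_N$ spanning the real analytic curve $\Gamma_{P_t}$. Since $P_t$ has only simple zeros, all of them satisfy (b), as in Step 2.

Assume that $\tilde x_i=\tilde x_j\circ\mu$ with $i\ne j$. Both disks are $\delta$-close to $y_{P_0}$ on $\partial\D$. As in Step 3, $\mu$ is then uniformly close to the identity on $\Db$, with an error tending to $0$ with $\delta$. So $\mu(B_\delta(\hat p_i))$ is contained in a small neighborhood of $\hat p_i$, on which $\tilde x_j$ is $\delta$-close to $y_{P_0}$. For small $\delta$, the set $\tilde x_i(B_\delta(\hat p_i))$ then has diameter less than $1$, which contradicts (b). Hence the $N$ disks are distinct.
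\qed

\begin{remark}\label{r:sides}
If $\VV$ and $\delta_0$ are small, the spheres $S$ used above are all close to the unit sphere containing $x_0(\Db)$. By condition (b), each of the disks $\tilde x_j$ then has points on both sides of the plane of its boundary, although it meets that plane transversally along the boundary.
\end{remark}

\end{document}
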